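\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}

\begin{document}
\title{On the recognition of the standard contact $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two theorems on contact $3$-manifolds given by open books: (1) Recognizing the standard tight $3$-sphere is in NP. (2) Recognizing overtwisted $3$-spheres is in NP. In both cases tightness is decided, in polynomial time, from a system of normal spheres which is chosen without reference to the contact structure.
\end{abstract}
\maketitle

This article shows that the normal spheres which certify that a triangulated manifold is $S^3$ can also be used to decide quickly whether a contact structure on it is tight.

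The input is an open book with connected binding. It consists of the genus $g$ of the page, in unary, and a word $w$ of length $n$ in the Humphries Dehn twists and their inverses. We write $(M_w,\xi_w)$ for the contact manifold it supports. Every closed, connected, cooriented contact $3$-manifold has this form \cite{Gi3}. Our results are:

\begin{thm}\label{thm: tight}
The problem of deciding whether $(M_w,\xi_w)$ is the standard tight $3$-sphere is in \textup{NP}.
\end{thm}

\begin{thm}\label{thm: ot}
The problem of deciding whether $(M_w,\xi_w)$ is an overtwisted $3$-sphere is in \textup{NP}.
\end{thm}

J.\ H.\ Rubinstein and A.\ Thompson \cite{Ru,Th} gave an algorithm which recognizes $S^3$, and S.\ Schleimer \cite{Sc} and S.\ Ivanov \cite{Iv} showed that this problem is in NP. The contact problem needs more than this and homotopy theory, since the standard structure is homotopic to an overtwisted one \cite{El1}. It is decidable, because the Ozsv\'ath--Szab\'o class \cite{OS} detects tightness on $S^3$ and can be computed by the method of O.\ Plamenevskaya \cite{Pl}. That computation uses a chain complex which in general has at least exponential size. E.\ Giroux's criterion \cite{Gi2} inspects every level of a sweepout by spheres, and a sweepout of a triangulated $S^3$ may need exponentially many moves (see \cite{Ki}). Other criteria search through all the states of a convex decomposition \cite{Ho2} or through stabilizations of the open book \cite{Wa}. To our knowledge, no polynomial certificate was known for either answer.

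A fibered knot in $S^3$ is strongly quasipositive if and only if it supports the tight structure \cite{He}. Hence:

\begin{cor}
Deciding whether $w$ is the monodromy of a strongly quasipositive fibered knot in $S^3$ is in \textup{NP}.
\end{cor}

Together with Y.\ Eliashberg's classification, the two theorems give:

\begin{cor}\label{cor: classify}
For two open books of $S^3$, both answers to the question whether they support contactomorphic structures have certificates which can be checked in polynomial time.
\end{cor}

Finally, R.\ Zentner \cite{Ze} proved that $3$-sphere recognition is in coNP under the generalized Riemann hypothesis. J.\ Baldwin and S.\ Sivek \cite{BS} weakened this assumption to a quasi-Riemann hypothesis, a proof of which has recently been announced.

\begin{cor}\label{cor: conp}
Under either hypothesis, recognizing the standard contact $3$-sphere is in $\mathrm{NP}\cap\mathrm{coNP}$.
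\end{cor}

\section{Contact handles}

Contact structures are positive and cooriented. We use convex surfaces, the Flexibility Theorem and Legendrian realization as in \cite{Gi1,Ho1}, and contact handles as in \cite{Gi1,Oz}. Contact manifolds with convex boundary are considered up to rounding corners and adding invariant collars. Neither operation affects tightness.

\subsection{Balls and spheres}

We need the following facts from \cite{El2,Gi1,Co}; see also \cite{Ho1,Ho2}.

\begin{thm}[Eliashberg, Giroux, Colin]\label{thm: facts} $\mbox{ }$
\begin{enumerate}
\item[(a)] In a tight contact manifold, Legendrian unknots have $tb\leq -1$, convex spheres have connected dividing set, and convex disks have no closed dividing curve.
\item[(b)] A tight ball with convex boundary is determined by the characteristic foliation of its boundary.
\item[(c)] Attaching a contact $1$-handle preserves tightness. So does capping a convex boundary sphere with a tight ball.
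\item[(d)] If disjoint separating spheres cut a compact contact manifold into parts which all have tight neighborhoods, then the manifold is tight.
\end{enumerate}
\end{thm}

\subsection{Diagrams}

A Legendrian graph $G$ has a standard neighborhood $H=P\times[-1,1]$ with contact form $dz+\lambda$. Here the {\it ribbon} $P$ is an oriented surface which thickens $G$, and $\lambda$ is a Liouville form on $P$. The dividing set of $\bdry H$ is $\bdry P\times\{0\}$. We call the $z$-direction {\it vertical}.

A {\it descent} is an arc in $\bdry P\times[-1,1]$, transverse to the vertical direction, which runs from top to bottom as it advances along the oriented curve $\bdry P$. The leaves of the characteristic foliation are examples. A {\it switch} is an arc in $P\times\{\pm1\}$. If a curve travels along a band of $P$ and switches from a descent on one side to a descent on the other, then it makes a right-handed half turn about the band.

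A {\it diagram} $\D$ consists of $G$, $P$, and the following data.
\begin{itemize}
\item Disjoint closed curves on $\bdry H$ which project to edge paths in $G$. Each is made of descents and switches, alternately, and bounds an abstract disk called a {\it face}.
\item In each face, disjoint {\it chords} which pair off the switches of its boundary.
\end{itemize}
The {\it core} of $\D$ is the $2$-complex obtained by attaching the faces to $G$. A passage of a curve along an edge is a {\it wing} of that edge. A point of a descent is {\it exposed} if the vertical interval through it contains no other point of the curves.

Isotop the dividing set so that it crosses each descent once, and make the curves Legendrian. Along each curve attach an invariant neighborhood of a convex disk whose dividing set consists of the chords. By the Flexibility Theorem, the resulting contact manifold $W(\D)$ depends only on $\D$. We call $\D$ {\it elementary} if every face has exactly one chord. The faces are then contact $2$-handles.

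Faces can be subdivided in the usual way (compare \cite{Gi3,HKM}). We record the effect on the diagram.

\begin{lemma}\label{lemma: subdivide}
Let $T$ be a forest in a face $f$, whose ends are exposed points on distinct descents of $\bdry f$. Assume one of the following:
\begin{enumerate}
\item[(a)] $T$ misses the chords and cuts $f$ into disks with one chord each;
\item[(b)] $f$ has one chord, and $T$ is an arc which crosses it once.
\end{enumerate}
Add $T$ to $G$. Attach to $\bdry P$ a neighborhood of $T$ in $f$, with a left-handed half twist in case \textup{(b)}. Replace $f$ by the components of $f\setminus T$. Then $W(\D)$ does not change.
\end{lemma}

In case (a) no new switch appears. In case (b) each of the two new curves switches once across the new band.

\begin{proof}
We may assume that each end of $T$ is the point where its descent crosses the dividing set. There $f$ is tangent to $\xi$. Every component of the complement of $T$ and the chords touches a chord, so $T$ can be made Legendrian rel $\bdry f$. Prolong its ends to $G$ along the Liouville field. Along the prolongations $\xi$ is transverse to $\bdry_z$, so the ribbon is attached to $P$ without twisting. Along $T$, it makes one left-handed half twist relative to $f$ for each crossing with a chord. Outside a standard neighborhood of $T$, the face $f$ consists of convex disks with one chord each.
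\end{proof}

\subsection{Collapsible diagrams}

A nonempty set of faces of a $2$-complex is {\it closed} if no edge is traversed exactly once by the boundaries of these faces. Remove faces through free edges as long as possible. The faces which remain form the union of all closed sets. Thus a contractible $2$-complex is collapsible if and only if it has no closed set, and collapsibility can be tested in polynomial time.

The next proposition is a version for handles of Giroux's criterion for sweepouts \cite{Gi2}.

\begin{prop}\label{prop: test}
Let $\D$ be an elementary diagram, and let $E$ be a set of faces whose deletion makes the core collapsible. Then $W(\D)$ is a punctured ball, and one can decide in polynomial time whether it is tight.
\end{prop}

\begin{proof}
Reverse the collapse. The core minus $E$ is built from a tree by adding pairs $(e_1,f_1),\dots,(e_m,f_m)$, where the face $f_i$ runs once over the edge $e_i$ and avoids the later edges. Let $W_i$ be the union of the handles of the tree and of the first $i$ pairs. Each $W_i$ is a ball, and $W_0$ is tight.

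Suppose $W_{i-1}$ is tight. By Theorem~\ref{thm: facts}(b), its union $V_i$ with the handle of $e_i$ is a standard neighborhood of a Legendrian knot $K_i$. The curve $\bdry f_i$ is a longitude of $V_i$, so $K_i$ is an unknot in $W_i$ with Seifert framing $\bdry f_i$. The two dividing curves of $\bdry V_i$ give the contact framing, and together they meet $\bdry f_i$ twice. Hence $tb(K_i)\in\{-1,0,1\}$.

If $tb(K_i)\neq-1$, then $W_i$ is overtwisted. If $tb(K_i)=-1$, then $\bdry f_i$ meets each dividing curve once. This configuration is unique up to orientation-preserving diffeomorphism. It is realized by the standard Legendrian unknot in $\R^3$ and a convex spanning disk, so $W_i$ is tight.

The dividing set of each $\bdry V_i$ is obtained from the diagram by cutting and reconnecting curves at the handles, and $tb(K_i)$ is an intersection number on this torus. So we can decide in polynomial time whether $W_m$ is tight.

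It remains to attach the faces of $E$ one at a time. Each is attached to a boundary sphere, along a curve which meets the dividing set twice. If the manifold built so far is tight, the new handle embeds in a tight ball capping this sphere. By Theorem~\ref{thm: facts}(c), $W(\D)$ is therefore tight if and only if $W_m$ is.
\end{proof}

\section{Adapting a contact structure to a normal surface}

We now put $\xi_w$ in a position where the contact manifolds cut out by a family of normal spheres have explicit diagrams (Proposition~\ref{prop: pieces}). All triangulations are simplicial.

\subsection{Standard diagrams}

Take a triangulation of $M$, and choose a type of normal quadrilateral in each tetrahedron. The dual handle decomposition has a $0$-handle for each tetrahedron, a $1$-handle for each triangle, and a $2$-handle for each edge. Number the triangles of a tetrahedron $1,2,3,4$. The attaching curves meet its $0$-handle in six {\it corners}; the corner $ij$ joins the $1$-handles dual to $i$ and $j$. We number the triangles so that the chosen quadrilateral is parallel to the corners $12,23,34,41$.

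A diagram for the handles of index at most $2$ is {\it standard} if it satisfies the following.
\begin{enumerate}
\item[(S1)] In each $0$-handle, $G$ consists of a {\it middle edge}, with half-edges $1,2$ at one end and $3,4$ at the other, in this cyclic order around the ribbon. The corners $12,23,34,41$ follow the four sides of the ribbon without switching. The corner $13$ starts alongside $41$, switches across the middle edge, and ends alongside $23$. The corner $24$ starts alongside $23$, switches across the middle edge, and ends alongside $41$. These two switches are simultaneous, one on the top and one on the bottom.
\item[(S2)] In each $1$-handle, $G$ is an edge with three wings. They switch one at a time, at least six times in all. Each switch moves a wing from the side which carries two wings to the side which carries one.
\end{enumerate}
A cyclic shift of $1,2,3,4$ is an odd permutation, so the model (S1) can always be matched with the orientation of $M$.

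We will need to subdivide some tetrahedra. To {\it refine} a tetrahedron $abcd$ is to add interior vertices $p,q$ and replace it by the eight tetrahedra
$$pacd,\quad pbcd,\quad qabc,\quad qabd,\qquad pqxy\quad (x\in\{a,b\},\ y\in\{c,d\}).$$
A {\it refinement} of a triangulation is obtained by refining some of its tetrahedra, once each.

\begin{prop}\label{prop: standard}
From $w$ one can compute in polynomial time a triangulation $\tau$ of $M_w$ with the following property. Given a refinement of $\tau$ and a choice of quadrilateral types, one can compute in polynomial time a standard diagram $\D$ such that, after an isotopy of $\xi_w$:
\begin{enumerate}
\item the handles of index at most $2$ form $W(\D)$;
\item each $3$-handle has a tight neighborhood.
\end{enumerate}
The valences of $\tau$ and the number of switches of each face of $\D$ are bounded by a universal constant.
\end{prop}

\begin{proof}
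We first assemble $(M_w,\xi_w)$ from finitely many kinds of blocks. The page $F$ is a linear plumbing of $2g$ annuli. The Humphries curves are their cores and, if $g\geq2$, one more curve in the first four annuli. Choose a Liouville form $\beta$ on $F$ which is periodic along the plumbing and vanishes on the cores, and isotop the extra curve so that $\beta$ is exact on it. Let $Z$ be the Liouville field. Choose a periodic function $u:F\to[0,1]$ which equals $1$ outside a thin collar and vanishes exactly on $\bdry F$, with $du(Z)\leq0$ everywhere and $du(Z)<0$ on $\bdry F$. Let $\rho:\R\to[0,\infty)$ be a convex function which vanishes exactly on $[0,n]$ and has a fixed shape on either side of this interval.

For a small fixed $\varepsilon>0$, the hypersurface
$$\{(x,r,s)\in F\times\R^2 \mid r^2+\rho(s)=u(x)\}$$
is transverse to the Liouville field $Z+(1-\varepsilon\rho'')r\bdry_r+\varepsilon\rho'\bdry_s$ of $d\beta+dr\wedge ds$. It is the contact manifold of the open book $(F,\mathrm{id})$. On the part where $r=1$, the contact form is $ds+\beta$ and the levels of $s$ lie in pages. After scaling $\beta$ by a fixed constant, each Humphries curve has a Legendrian lift in each slab $j-1<s<j$. Perform contact $(\mp1)$-surgery on one such lift in each slab, according to the letters of $w$. This gives $(M_w,\xi_w)$; see \cite{Et}.

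Cut along the integer levels of $s$ and between consecutive periods of $F$, keeping each surgery inside one block. We obtain $O(g(n+1))$ blocks. The blocks and their gluing maps come from a finite list which does not depend on $g$ or $w$. Triangulate the models compatibly, so finely that every closed vertex star lies in a Darboux ball. This defines $\tau$.

Now fix a refinement and quadrilateral types. The {\it type} of a simplex records its position in its block, the arrangement of the blocks within a fixed distance, and the choices made in them. There are finitely many types. Simplices of the same type have canonically identified contact neighborhoods.

As for the contact triangulations of \cite{CGH}, we make the $1$-skeleton of the dual spine Legendrian, twist it negatively, and then make the faces convex.
\begin{itemize}
\item In each tetrahedron, make the tree of (S1) Legendrian, with the prescribed ribbon.
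\item For each triangle, approximate the dual edge by a Legendrian arc rel its ends. Given the cyclic order of the three wings, there are six ways to place two on one side and one on the other. The switches of (S2) run through these six positions cyclically, and six switches make a full right-handed turn. A stabilization of the edge also adds a full right-handed turn to the wings, relative to the ribbon. After enough stabilizations, the wings can therefore be isotoped rel their ends to satisfy (S2).
\item Take a standard neighborhood of the graph. Make the attaching curves and the meridians between handles Legendrian, first near these meridians and then on each handle, by the relative Flexibility Theorem.
\item Perturb each face rel boundary to be convex. It lies in a Darboux ball, so its dividing set consists of chords.
\end{itemize}
Each operation is supported near one cell and is relative to the earlier ones. We choose it once and for all for each type. The number of switches on an edge and the chords of a face are then read from a fixed finite table. Finally, each $3$-handle stays inside a Darboux ball.
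\end{proof}

\begin{lemma}\label{lemma: exposed}
Every descent of a standard diagram has an exposed point.
\end{lemma}

\begin{proof}
The corners $12$ and $34$ are exposed throughout. The corners $23$ and $41$ are exposed at the center of the middle edge, where $13$ and $24$ are switching. Since descents are disjoint, of two wings on the same side the first to arrive is the first to leave. By (S2), a wing which arrives on a side is thus exposed after the next switch in the $1$-handle. This covers the descents contained in a $1$-handle. Reading outward from the middle edge, it also covers those which end at the switch of a corner $13$ or $24$.
\end{proof}

In each face of $\D$, the chords cut out regions. In each region which touches at least two descents, join their exposed points by a trivalent tree. Lemma~\ref{lemma: subdivide}(a) makes $\D$ elementary, and we assume from now on that this has been done. All vertices have valence at most $3$, except that the center of a middle edge may have valence $4$. This center is the only vertex through which a switch passes.

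\subsection{The diagram of a normal sphere}

Let $\Sp$ be a normal surface which uses only the chosen quadrilaterals and contains all the vertex links. A {\it piece} is a component of $M$ cut along $\Sp$ which contains no vertex. The surface cuts each simplex into {\it regions}, and the regions in edges are called {\it segments}. A piece $N$ has a spine $X_N$ dual to its regions. The faces of $X_N$ correspond to the segments in $N$.

For each region of $N$, take a copy of the whole handle dual to the simplex which contains it. Attach these copies according to the incidences between regions. A region meets each subsimplex in at most one region, so the result is a manifold immersed in $M$. With the induced contact structure it is $W(\D_N)$, where the diagram $\D_N$ is pulled back from $\D$. The core of $\D_N$ is obtained from $X_N$ by expanding vertices into middle edges and subdividing faces. In the same way, a component $S$ of $\Sp$ has an elementary diagram $\D_S$, whose core is $S$.

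A {\it node} of $\D_S$ is a vertex of valence at least $3$. We may assume that at each node every side of the ribbon carries one curve, and that no curve switches there. This is automatic except at the center of a middle edge in a normal triangle. For instance, the triangle $12,23,13$ may contain a new edge attached to $23$. It contains none attached to $41$, so in $\D_S$ the switch of $13$ can be slid past the vertex. The other triangles are symmetric.

The nodes cut the graph of $\D_S$ into {\it chains}. A chain has two wings. They are disjoint, turn in the same direction, and lie on opposite sides at both ends. Hence they switch the same number $k$ of times. The chain is {\it flat} if $k=0$ and {\it twisted} otherwise. Put $k$ points on the chain. Each face then has two points on its boundary, and we join them by an arc. These arcs form a multicurve $\Gamma_S$ which passes once through every face.

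Let $\Lambda_S$ be the union of the nodes and the flat chains. Each component of $S\setminus\Gamma_S$ retracts onto a component of $\Lambda_S$ or onto a subarc of a chain. So if $S$ is a sphere, then $\Gamma_S$ is connected if and only if $\Lambda_S$ is a forest. In that case $k\leq1$ for every chain, since $k=2$ would give a component of $\Gamma_S$ through only two faces.

\begin{lemma}\label{lemma: sphere}
Let $S$ be a sphere of $\Sp$. If $\Gamma_S$ is connected, then $W(\D_S)$ is tight. Otherwise $\xi_w$ is overtwisted.
\end{lemma}

\begin{proof}
Suppose $\Gamma_S$ is connected. It orders the faces cyclically, and consecutive faces are separated by a twisted chain. By Lemma~\ref{lemma: subdivide}(b), read backwards, we may delete all these chains but one. A single face remains, so the remaining graph is a tree. Thus $W(\D_S)$ is a tight ball with one contact $2$-handle attached. It is tight by the last paragraph of the proof of Proposition~\ref{prop: test}.

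Suppose $\Gamma_S$ is disconnected, and let $\gamma$ be an embedded cycle in $\Lambda_S$. We view $\gamma$ as a curve on the embedded sphere $S\subset M$, inside the standard neighborhood $H$ of $G$. Along $\gamma$ the two wings are on opposite sides of the ribbon, so we may isotop $S\cap H$ to be transverse to the vertical direction near $\gamma$.

The strips of $S$ which contain the passages of $\gamma$ over an edge of $G$ span the band, and so lie one above another. The same holds over the vertices, with one exception. At the center of a middle edge, the two triangle types containing $13$ lie side by side, and so do the two containing $24$. The arcs of $\gamma$ in two such neighbors use different edges at this vertex and have disjoint projections to $P$, so we may give them different heights too. Hence $\gamma$ is isotopic to an embedded curve in $G\times(-1,1)$ whose projection to $G$ does not backtrack. The framing induced by $S$ becomes the vertical framing.

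Make the heights small, and constant near the vertices. Near an edge, use coordinates in which the contact form is $dz-y\,dx$ and the edge is $\{y=z=0\}$. The strands of $\gamma$ are disjoint graphs $z=h_j(x)$ in the plane $y=0$. Move them to $y=h_j'(x)$, which keeps them disjoint, and smooth the corners. We get a Legendrian knot isotopic to $\gamma$, whose contact framing is the vertical one. Since $\gamma$ bounds a disk in $S$, this is an unknot with $tb=0$.
\end{proof}

\subsection{The pieces}

\begin{prop}\label{prop: pieces}
Assume that every component $S$ of $\Sp$ is a separating sphere with $\Gamma_S$ connected. Then $\xi_w$ is tight if and only if $W(\D_N)$ is tight for every piece $N$.
\end{prop}

\begin{proof}
Each handle of $N$ lies inside the corresponding handle of $M$. So $N$ embeds in the interior of $W(\D_N)$, and it has the same contact germ there as in $M$.

Suppose every $W(\D_N)$ is tight. Then every piece has a tight neighborhood. The ball bounded by an innermost vertex link $S$ is the union of a $3$-handle and one side of $W(\D_S)$, and both have tight neighborhoods. By Theorem~\ref{thm: facts}(d), $\xi_w$ is tight.

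Conversely, suppose $\xi_w$ is tight, so that $N$ has a tight neighborhood in $W(\D_N)$. In each handle of $W(\D_N)$, the complement of $N$ has one component for each disk of $\bdry N$, namely the whole side of that disk which faces away from $N$. For a sphere $S\subset\bdry N$, these components fit together into a copy of one side of $S$ in $W(\D_S)$. It has a tight neighborhood by Lemma~\ref{lemma: sphere}. Theorem~\ref{thm: facts}(d) shows that $W(\D_N)$ is tight.
\end{proof}

\section{Normal spheres with collapsible complement}

This section is purely topological. We write $\|\Sp\|$ for the number of normal disks in $\Sp$. In the next theorem, the octagons are due to Rubinstein and Thompson \cite{Ru,Th}, and the bounds to S.\ King \cite[Section~4]{Ki} and A.\ Mijatovi\'c \cite[Section~2]{Mi}.

\begin{thm}\label{thm: RT}
Let $\tau$ be a triangulation of $S^3$ with $t$ tetrahedra. There is a family $\Sp_0$ of disjoint, pairwise nonparallel normal spheres with the following properties.
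\begin{enumerate}
\item Every normal sphere disjoint from $\Sp_0$ is normally parallel to a member of $\Sp_0$.
\item Each piece of $\Sp_0$ with connected boundary contains a sphere $A_j$ which is normal except for exactly one octagon.
\item Together, $\Sp_0$ and the $A_j$ have $O(t)$ components and $2^{O(t^2)}$ disks.
\end{enumerate}
\end{thm}

A {\it collapsing system} for $\tau$ consists of a refinement $\tau'$, a union $\Sp$ of normal spheres of $\tau'$ which contains all the vertex links, and a set $E$ of segments. We require that for every piece $N$ the complex $X_N\setminus E$, obtained by deleting the faces dual to $E$, be collapsible. Deleting these faces amounts to joining boundary spheres by tubes, as in \cite{Th,Ki}, and collapsing is dual to the usual normalization of surfaces.

\begin{prop}\label{prop: system}
Every triangulation of $S^3$ with $t$ tetrahedra has a collapsing system with $\|\Sp\|\leq2^{O(t^2)}$ and $|E|=O(t)$.
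\end{prop}

\begin{proof}
Take $\Sp_0$ and the $A_j$ from Theorem~\ref{thm: RT}. A tetrahedron which contains an octagon contains no quadrilateral. It contains no second octagon either, because two adjacent octagons would lie in the same piece of $\Sp_0$. Name its vertices so that the octagon meets $ab$ and $cd$ twice, and refine it. The octagon becomes a normal surface, made of
\begin{itemize}
\item a triangle at $c$ and a triangle at $d$, in each of $pacd$ and $pbcd$;
\item a triangle at $a$ and a triangle at $b$, in each of $qabc$ and $qabd$;
\item a quadrilateral separating $\{p,x\}$ from $\{q,y\}$, in each $pqxy$.
\end{itemize}
Let $\Sp$ consist of $\Sp_0$, the $A_j$, and the links of the new vertices.

For a piece $N$ of $\Sp$, consider the graph whose vertices are the spheres of $\bdry N$ and whose edges are the segments in $N$. It is connected, because $N$ is connected and the boundary disks of each region are joined by segments. Each segment on a new edge $pq$ joins some $A_j$ to the link of a new vertex, and each such link is used once. These segments therefore form a forest. Extend it to a spanning tree, and let $E$ be the union of these trees over all pieces. The bounds on $\|\Sp\|$ and $|E|$ are clear.

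The complement of $N$ is a union of balls, and the tree joins them into one ball. So drilling $E$ out of $N$ leaves a ball, and $X_N\setminus E$ is contractible. Suppose it is not collapsible. Collapse it as far as possible, and let $K$ be a component of the union of the remaining faces. The collapsed complex is homotopy equivalent to a wedge of such components and circles. Hence $K$ is contractible, and a regular neighborhood $B\subset N$ of $K$ is a ball.

The link of a vertex of $K$ is a subgraph of the complete graph on four vertices, with all valences at least $2$. It is a $3$-cycle, a $4$-cycle, or a $4$-cycle with one or both diagonals. In each case its complementary regions are triangles and quadrilaterals. So $\bdry B$ is a normal sphere of $\tau'$, and it meets only the segments dual to faces of $K$.

We claim that $\bdry B$ is normal for $\tau$ as well. Consider a refined tetrahedron, whose octagon belongs to $A_j$. The faces of $K$ form a closed set, so no region of a triangle has exactly one of its segments dual to a face of $K$. We use this to exclude segments in turn.
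\begin{itemize}
\item The two segments on $pq$ are in $E$.
\item The rectangles next to them in $pqc,pqd,pqa,pqb$ exclude the segments of $pc,pd,qa,qb$ between $A_j$ and the link of $p$ or $q$.
\item The hexagons in $pcd$ and $qab$ then exclude the segments of $cd$ and $ab$ between the two points of the octagon.
\end{itemize}
Each remaining segment is joined along its edge, without crossing the octagon, to exactly one of $a,b,c,d$. Inspection of the triangles shows that remaining segments in a common region are joined to the same vertex. So a component of $\bdry B\cap abcd$ meets only edges at one of these four vertices. It is a copy of the link of that vertex in $abcd$, that is, a normal triangle of $\tau$. This proves the claim.

By Theorem~\ref{thm: RT}(1), $\bdry B$ is normally parallel to a sphere $S\subset\Sp_0$. The product region $R$ between them lies outside $B$, because $B$ misses $S$. The ball $B\cup R$ contains no vertex of $\tau$ and no other sphere of $\Sp_0$. It is thus a piece of $\Sp_0$ with connected boundary, and it contains some $A_j$. Since $A_j$ misses $B$, it lies in $R$. But an octagon meets all six edges of its tetrahedron, whereas a region between parallel normal disks meets at most four. This is a contradiction.
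\end{proof}

\section{Compressing the diagrams of the pieces}

The diagrams $\D_N$ may be exponentially large, so Proposition~\ref{prop: test} is not yet fast enough. We now cancel almost all the handles between parallel normal disks. Parallel regions are treated in compressed form in the topological setting in \cite{Sc,La}. As in \cite{La}, the tool is the following theorem from \cite{AHT}.

\begin{thm}[Agol--Hass--Thurston]\label{thm: AHT}
Given $k$ isometries between subintervals of $\{1,\dots,m\}$, the number of classes of the equivalence relation they generate can be computed in time polynomial in $k$ and $\log m$.
\end{thm}

By adding identifications and counting again, one can also decide whether two given points are equivalent, and whether every class meets a given list of points.

The theorem applies to our diagrams as follows. The points of $\Sp$ on an edge of the triangulation, and the segments between them, are indexed by intervals of integers. These intervals split into boundedly many subintervals on which the types of the surrounding normal disks are constant. These types determine the corresponding faces of $\D_S$ or $\D_N$, together with the chains on their boundaries. Adjacency between faces is given by isometries between subintervals. In particular, we can count the components of $\Sp$ and of $\bigcup_S\Gamma_S$ in time polynomial in $t$ and $\log\|\Sp\|$.

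Let $E$ be a set of segments. For each of them choose one of the faces of $\D_N$ into which its dual face was subdivided, and call the set of these faces $E$ as well. Let $Y_N$ be the core of $\D_N$. A face is {\it marked} if it is in $E$, or if its closure contains a point where $Y_N$ is not locally a surface. Such points come only from regions which do not lie between parallel disks or arcs. There are at most two of these in each tetrahedron and one in each triangle. So there are $O(t+|E|)$ marked faces, and we can list them.

\begin{prop}\label{prop: compress}
Assume that every component $S$ of $\Sp$ is a sphere with $\Gamma_S$ connected, and that every piece has a marked face. In time polynomial in $t$, $|E|$ and $\log\|\Sp\|$, one can compute elementary diagrams $\D'_N$, which retain the faces of $E$, such that:
\begin{enumerate}
\item $W(\D'_N)=W(\D_N)$;
\item if $X_N\setminus E$ is collapsible, then so is the core of $\D'_N$ minus $E$.
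\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_0\subset Y_N$ be the union of the closures of the marked faces. The natural map $\bdry N\to Y_N$ is a double covering over the surface points, and it identifies the diagrams there. In particular, the boundary of an unmarked face consists of flat and twisted chains.

Every sphere $S\subset\bdry N$ has a face which maps to a marked face. Otherwise $S$ would map into the surface points. Its image would be open and closed, and so would be all of $Y_N$, which has a marked face.

Link two unmarked faces whenever they share a twisted chain. This arranges the unmarked faces in {\it strips}. No strip closes up. Indeed, a closed strip would lift to a component of some $\Gamma_S$, whereas $\Gamma_S$ is connected and passes through every face of $S$. So every strip has both ends on $Y_0$. By Lemma~\ref{lemma: subdivide}(b), we may delete the twisted chains inside each strip and merge its faces into one.

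All the edges which remain outside $Y_0$ are flat. They form a forest, because a cycle would lift to a closed path without backtracking in some $\Lambda_S$. The graph is still connected, so each tree of this forest has an end on $Y_0$. In total there are $O(t+|E|)$ such ends. The ribbon of a tree is a disk, attached to the ribbon of $Y_0$ along one interval for each end. Along each of its other boundary arcs a single attaching curve runs without switching. Replace the tree by a star with the same ends in the same cyclic order. This changes neither the ribbon nor the curves. The result is $\D'_N$. It has polynomial size and satisfies (1).

To write down $\D'_N$ we need the diagram near $Y_0$, which is explicit. We also need to know how the boundary arcs of these disks pair off the endpoints of the attaching intervals; this determines the stars, their cyclic orders, and the curves. Each boundary arc is a succession of sides of flat chains, which passes from one to the next around a node, skipping the deleted chains. This rule is local. So Theorem~\ref{thm: AHT} decides, for each pair of endpoints, whether an arc joins them.

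For (2), the core of $\D'_N$ minus $E$ is homotopy equivalent to $X_N\setminus E$, so it is contractible. Suppose it has a closed set $C'$. Let $C$ be the set of faces of $\D_N$ from which the faces of $C'$ were formed. An edge of $Y_0$ is traversed equally often by $C$ and by $C'$. A deleted chain has both or neither of its wings in $C$. Each edge of a star has two wings, so $C'$ contains all or none of the faces around the star. Hence each edge of the corresponding tree has both or neither of its wings in $C$. Thus $C$ is closed.

The edges which subdivide a face of $X_N$ have two wings. So $C$ is a union of whole faces of $X_N$, none of them dual to $E$. These form a closed set in $X_N\setminus E$, a contradiction.
\end{proof}

\section{Recognition and classification}

\begin{proof}[Proof of Theorems~\ref{thm: tight} and \ref{thm: ot}]
Let $\tau$ be the triangulation of Proposition~\ref{prop: standard}. A certificate consists of a refinement $\tau'$, a vector of normal coordinates in binary, and a list $E$ of segments. The verifier performs the following steps, and rejects the certificate if a check fails.
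\begin{enumerate}
\item Check that $H_1(M_w;\Z)=0$, and that the vector defines a normal surface $\Sp$ containing all the vertex links. Check that $\chi(\Sp)$ is twice the number of components. Then $\Sp$ is a union of separating spheres.
\item Compute $\D$ for quadrilateral types which include those of $\Sp$. If $\bigcup_S\Gamma_S$ has more components than $\Sp$, answer ``overtwisted''.
\item Check, by Theorem~\ref{thm: AHT}, that every piece has a marked face. Compute the diagrams $\D'_N$. Check that their cores become collapsible when $E$ is deleted.
\item Apply Proposition~\ref{prop: test} to each $\D'_N$. Answer ``standard sphere'' if all the $W(\D'_N)$ are tight, and ``overtwisted'' otherwise.
\end{enumerate}
All the steps take polynomial time.

The answer in step (2) is correct by Lemma~\ref{lemma: sphere}. If step (4) is reached, every piece is a punctured ball and every sphere separates, so $M_w\cong S^3$. The answer is then correct by Propositions~\ref{prop: pieces} and \ref{prop: compress}, and by the uniqueness of the tight structure on $S^3$ \cite{El2}.

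Conversely, suppose $M_w\cong S^3$. Proposition~\ref{prop: system} gives a collapsing system which can be written with $O(t^3)$ bits. Each of its pieces has a marked face, since otherwise $X_N\setminus E$ would be a closed surface. By Proposition~\ref{prop: compress}(2), the verifier does not reject it, and therefore decides whether $\xi_w$ is tight. This proves Theorem~\ref{thm: tight}. For Theorem~\ref{thm: ot} we add the certificate of \cite{Sc,Iv} that $M_w\cong S^3$, because step (2) may answer before the manifold has been identified.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor: classify} and \ref{cor: conp}]
Two contact $3$-spheres are contactomorphic if and only if both are tight, or both are overtwisted with the same invariant $d_3$ \cite{El1,El2}. This invariant is computed from $w$ by linear algebra on a matrix of polynomial size \cite{EO}. So the certificates above, for the two words, settle the question either way. For Corollary~\ref{cor: conp}, a contact manifold which is not the standard sphere either is not a sphere, which is certified by \cite{Ze,BS}, or is covered by Theorem~\ref{thm: ot}.
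\end{proof}

\noindent
{\bf Remark.} Open books enter the proofs of Theorems~\ref{thm: tight} and \ref{thm: ot} only through the decomposition into blocks in Proposition~\ref{prop: standard}. The theorems hold for any encoding which assembles the contact manifold from a fixed finite list of triangulated blocks and gluing maps, with bounded valence.

\vskip.1in\noindent
{\bf Question:} Is the recognition of each fixed tight lens space in NP?

\begin{thebibliography}{HKM}

\bibitem[AHT]{AHT} I.\ Agol, J.\ Hass and W.\ Thurston, {\it The computational complexity of knot genus and spanning area}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 358} (2006).

\bibitem[BS]{BS} J.\ Baldwin and S.\ Sivek, {\it 3-manifold decision problems and Riemann hypotheses}, arXiv:2611.06705.

\bibitem[Co]{Co} V.\ Colin, {\it Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C.\ R.\ Acad.\ Sci.\ Paris {\bf 324} (1997).

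\bibitem[CGH]{CGH} V.\ Colin, E.\ Giroux and K.\ Honda, {\it On the coarse classification of tight contact structures}, Proc.\ Sympos.\ Pure Math.\ {\bf 71} (2003).

\bibitem[El1]{El1} Y.\ Eliashberg, {\it Classification of overtwisted contact structures on 3-manifolds}, Invent.\ Math.\ {\bf 98} (1989).

\bibitem[El2]{El2} Y.\ Eliashberg, {\it Contact 3-manifolds twenty years since J.\ Martinet's work}, Ann.\ Inst.\ Fourier {\bf 42} (1992).

\bibitem[Et]{Et} J.\ Etnyre, {\it Lectures on open book decompositions and contact structures}, Clay Math.\ Proc.\ {\bf 5} (2006).

\bibitem[EO]{EO} J.\ Etnyre and B.\ Ozbagci, {\it Invariants of contact structures from open books}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 360} (2008).

\bibitem[Gi1]{Gi1} E.\ Giroux, {\it Convexit\'e en topologie de contact}, Comment.\ Math.\ Helv.\ {\bf 66} (1991).

\bibitem[Gi2]{Gi2} E.\ Giroux, {\it Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent.\ Math.\ {\bf 141} (2000).

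\bibitem[Gi3]{Gi3} E.\ Giroux, {\it G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc.\ ICM (Beijing, 2002), Vol.\ II.

\bibitem[He]{He} M.\ Hedden, {\it Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J.\ Knot Theory Ramifications {\bf 19} (2010).

\bibitem[Ho1]{Ho1} K.\ Honda, {\it On the classification of tight contact structures I}, Geom.\ Topol.\ {\bf 4} (2000).

\bibitem[Ho2]{Ho2} K.\ Honda, {\it Gluing tight contact structures}, Duke Math.\ J.\ {\bf 115} (2002).

\bibitem[HKM]{HKM} K.\ Honda, W.\ Kazez and G.\ Mati\'c, {\it The contact invariant in sutured Floer homology}, Invent.\ Math.\ {\bf 176} (2009).

\bibitem[Iv]{Iv} S.\ Ivanov, {\it The computational complexity of basic decision problems in 3-dimensional topology}, Geom.\ Dedicata {\bf 131} (2008).

\bibitem[Ki]{Ki} S.\ King, {\it The size of triangulations supporting a given link}, Geom.\ Topol.\ {\bf 5} (2001).

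\bibitem[La]{La} M.\ Lackenby, {\it The efficient certification of knottedness and Thurston norm}, Adv.\ Math.\ {\bf 387} (2021).

\bibitem[Mi]{Mi} A.\ Mijatovi\'c, {\it Simplifying triangulations of $S^3$}, Pacific J.\ Math.\ {\bf 208} (2003).

\bibitem[Oz]{Oz} B.\ Ozbagci, {\it Contact handle decompositions}, Topology Appl.\ {\bf 158} (2011).

\bibitem[OS]{OS} P.\ Ozsv\'ath and Z.\ Szab\'o, {\it Heegaard Floer homology and contact structures}, Duke Math.\ J.\ {\bf 129} (2005).

\bibitem[Pl]{Pl} O.\ Plamenevskaya, {\it A combinatorial description of the Heegaard Floer contact invariant}, Algebr.\ Geom.\ Topol.\ {\bf 7} (2007).

\bibitem[Ru]{Ru} J.\ H.\ Rubinstein, {\it An algorithm to recognize the 3-sphere}, Proc.\ ICM (Z\"urich, 1994).

\bibitem[Sc]{Sc} S.\ Schleimer, {\it Sphere recognition lies in NP}, Proc.\ Sympos.\ Pure Math.\ {\bf 82} (2011).

\bibitem[Th]{Th} A.\ Thompson, {\it Thin position and the recognition problem for $S^3$}, Math.\ Res.\ Lett.\ {\bf 1} (1994).

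\bibitem[Wa]{Wa} A.\ Wand, {\it Detecting tightness via open book decompositions}, Geom.\ Topol.\ Monogr.\ {\bf 19} (2015).

\bibitem[Ze]{Ze} R.\ Zentner, {\it Integer homology 3-spheres admit irreducible representations in $SL(2,\mathbb{C})$}, Duke Math.\ J.\ {\bf 167} (2018).

\end{thebibliography}

\end{document}
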